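# Dirichlet heat kernel estimates for isotropic Lévy processes without Harnack inequalities or barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the two main theorems of Chen, Kim and Song on Dirichlet heat kernels of rotationally symmetric Lévy processes: the factorization in κ-fat open sets and the explicit estimate in $C^{1,1}$ open sets. The factorization comes from one stopping time and two marked jumps. The boundary decay comes from counting the records of $|X_t|$ and reversing time. We also show that hypothesis (B) of the original theorem always holds, and we prove a conjecture of Bogdan, Grzywny and Ryznar on the mean exit time from a ball.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$. Let $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\mu(s)\,ds$ be a complete Bernstein function, so that $\mu$ is completely monotone. Assume that for some $\delta_1,\delta_2\in(0,1)$ and $a_1,a_2,R_0>0$,
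$$a_1\lambda^{\delta_1}\phi(u)\le\phi(\lambda u)\le a_2\lambda^{\delta_2}\phi(u)\qquad(\lambda\ge1,\ u\ge R_0).\tag{A}$$
(This condition rules out a drift term.) Put $\Phi(a)=1/\phi(a^{-2})$.

The subordinate Brownian motion $Y$ with exponent $\phi(|\xi|^2)$ has Lévy density $j(|z|)$, where
$$j(a)=\int_0^\infty(4\pi s)^{-d/2}e^{-a^2/(4s)}\mu(s)\,ds .$$
Its transition densities $g_t$ are mixtures of Gaussians, hence radially decreasing.

Let $X$ be a pure-jump isotropic Lévy process (symmetric, if $d=1$) whose Lévy density satisfies
$$\gamma^{-1}j(|z|)\le J(z)\le\gamma j(|z|)$$
for some $\gamma\ge1$. Write $p_t$ for the density of $X_t-X_0$. For an open set $D$, let $\tau_D=\inf\{s\ge0:X_s\notin D\}$, and let $p_D(t,x,y)$ be the continuous symmetric transition density of $X$ killed at $\tau_D$. Set $B_a=B(0,a)$, $\delta_D(x)=\operatorname{dist}(x,D^c)$, and
$$S_t(x)=\mathbb P_x(\tau_D>t),\qquad q_t(z)=\Phi^{-1}(t)^{-d}\wedge t\,j(|z|).$$

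The set $D$ is *κ-fat* with characteristics $(R_1,\kappa)$ if $D\cap B(x,a)$ contains a ball of radius $\kappa a$ for all $x\in\overline D$ and $a\le R_1$.

Of a $C^{1,1}$ open set we use only the two-ball condition. There is $R>0$, depending only on the $C^{1,1}$ characteristics, such that at each boundary point there are two tangent open balls of radius $R$, one in $D$ and one in $D^c$. Such a set is κ-fat, with characteristics depending only on $R$.

Condition (B) of [CKS], with constants $C_1>0$ and $C_2\in(0,1]$, is
$$p_s(z)\le C_1\,p_s(z')\qquad\text{whenever } 0<s\le1,\ |z'|\le C_2|z|.\tag{B}$$

### 1.2 The theorem

Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $d,\phi,\gamma,T$ and the characteristics of $D$. Any further dependence is stated.

**Theorem 1.** *Let $T>0$, let $D$ be κ-fat, and let $x,y\in D$.*

**(a)** *For $t\le T$,*
$$p_D(t,x,y)\gtrsim S_t(x)S_t(y)\,q_t(x-y).$$

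**(b)** *Suppose (B) holds, and put $\theta=C_2^2/4$. For $t\le T$, with a constant depending also on $C_1,C_2$,*
$$p_D(t,x,y)\lesssim S_t(x)S_t(y)\,p_t(\theta(x-y)).$$

**(c)** *Suppose $D$ is bounded, and fix any $\theta\in(0,1]$. Let $-\lambda_1<0$ be the largest eigenvalue of the generator of the killed process. With constants depending also on $\operatorname{diam}D$, and in the first line on $\theta$,*
$$p_D(t,x,y)\asymp\begin{cases}S_t(x)S_t(y)\,p_t(\theta(x-y)),&t\le T,\\ e^{-\lambda_1t}\,S_T(x)S_T(y),&t\ge T.\end{cases}$$

**(d)** *If $D$ is $C^{1,1}$, then for $t\le T$,*
$$S_t(x)\asymp\Big(1\wedge\frac{\Phi(\delta_D(x))}{t}\Big)^{1/2}.$$

**(e)** *Condition (B) always holds, with $C_2=1/\lceil\gamma^2\rceil$ and $C_1=C_1(d,\phi,\gamma)$.*

Parts (a)–(c) contain [CKS, Theorem 1.3]; take $T=1$ for its large-time statement. For $X=Y$, condition (B) holds with $C_1=C_2=1$, so $\theta=1/4$. Inserting (d) into (a)–(c) then gives all three parts of [CKS, Theorem 1.5].

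### 1.3 Previous proofs

Factorization through survival probabilities goes back to Varopoulos [V]. For stable processes, the $C^{1,1}$ estimate is due to Chen, Kim and Song [CKS0], and the κ-fat factorization to Bogdan, Grzywny and Ryznar [BGR1]. For general exponents, I know of the following routes.

- **The original proof** [CKS] uses two-sided estimates for the free heat kernel, the parabolic Harnack inequality, and two boundary Harnack principles. One of the latter already contains the decay rate $\Phi(\delta_D)^{1/2}$.
- **Barriers.** Bogdan, Grzywny and Ryznar [BGR2, BGR3] treat unimodal processes in $C^{1,1}$ sets without the boundary Harnack principle. They build barriers from the renewal function $V$ of the ladder-height process. This needs fluctuation theory, the harmonicity of $V$, a Harnack-type condition on $V'$, and generator estimates near a curved boundary. The renewal function also underlies [GKK].
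- **General factorization.** Cho, Kim, Song and Vondraček [CKSV] replace the boundary Harnack principle by a test-function hypothesis. Cho and Song [CS] remove that hypothesis by the box method. Both papers assume two-sided free heat kernel estimates and rely on interior lower bounds obtained from the parabolic Harnack inequality.

Recently, Grube and Ros-Oton [GR] proved boundary regularity and a Hopf lemma for all symmetric Lévy operators with symbol comparable to $|\xi|^{2s}$. Several of these works cover non-isotropic processes or rougher boundaries, which we do not treat.

### 1.4 What is new

Our proof uses no Harnack inequality, boundary Harnack principle, barrier, renewal function, or previously known heat kernel estimate. Two arguments replace them.

1. We mark the jumps belonging to a bounded part $q_t/(\gamma t)$ of the Lévy density. Paths with exactly two marked jumps give the lower bound for all $x,y$ at once. The same computation gives $S_{t/2}\asymp S_t$.
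2. We estimate the number of records of $|X|$ twice, once looking forward in time and once backward. Each direction contributes one survival probability, which explains the square root in (d).

As a result, (d) holds for every $X$ above, whereas [CKS] proves it for $Y$ only. Part (e) removes a hypothesis of [CKS].

The lower bound from the record argument needs only isotropy. For an isotropic Lévy process with exponent $\beta|\xi|^2+\int(1-\cos\xi\cdot z)\,\nu(dz)$, Pruitt's function is
$$H(a)=\frac{\beta d}{a^2}+\int\Big(1\wedge\frac{|z|^2}{a^2}\Big)\nu(dz).$$
It is nonincreasing, and $H(a/k)\le k^2H(a)$ for $k\ge1$.

**Theorem 2.** *There is $c_d>0$, depending only on $d$, such that every nonconstant isotropic Lévy process satisfies*
$$\mathbb E_x\tau_{B_R}\ge\frac{c_d}{\sqrt{H(R)\,H(R-|x|)}}\qquad(R>0,\ |x|<R).$$

This was conjectured in the introduction of [BGR3]. That paper proves the matching upper bound. It proves the lower bound for unimodal processes under its condition on $V'$, with a constant depending in general on the process and on $R$. I have not found the conjecture settled elsewhere.

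### 1.5 Tools

Besides the spectral theorem, we use only the following textbook facts (see [Be]).

- The strong Markov property and Dynkin's formula.
- The Lévy system formula: jumps from $u$ into $dv$ occur at rate $J(v-u)\,dv$.
- Time reversal. For a symmetric Lévy process under $\mathbf P=\int\mathbb P_z\,dz$, the paths $(X_u)_{u\le s}$ and $(X_{(s-u)-})_{u\le s}$ have the same law, and the killed semigroups are symmetric.

## 2. Elementary estimates

Concavity of $\phi$ gives $\Phi(ka)\le k^2\Phi(a)$ for $k\ge1$. Since $1\wedge u\le2(1-e^{-u})$,
$$\int\Big(1\wedge\frac{|z|^2}{a^2}\Big)j(|z|)\,dz\le\int_0^\infty\Big(1\wedge\frac{2d\,s}{a^2}\Big)\mu(s)\,ds\le\frac{4d}{\Phi(a)}.\tag{1}$$
Thus $H\lesssim1/\Phi$ for every pure-jump isotropic process with Lévy density $\lesssim j$.

We use two standard properties of $j$ (see [KSV]), reproved in the appendix:
$$j(a)\asymp\frac1{a^d\Phi(a)}\quad(a\le L),\qquad\quad j(a)\lesssim j(a+1)\quad(a\ge1).\tag{2}$$
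Here $L$ is arbitrary, and the constants in the first estimate depend on it.

**In Sections 2–4, $0<t\le T$ and $r=\Phi^{-1}(t)$.** By (2), $t\,j(r)\asymp r^{-d}$, so $q_t(z)\asymp t\,j(|z|\vee r)$. Hence
$$q_t(z+v)\asymp q_t(z)\quad(|v|\le2r),\qquad q_t(0)=r^{-d},\qquad\int q_t\lesssim1.\tag{3}$$
For the first claim, use the first part of (2) when $|z|\le1+4\Phi^{-1}(T)$ and the second part otherwise. The last claim follows from (1).

By (A), $t\phi(|\xi|^2)\gtrsim(r|\xi|)^{2\delta_1}$ for $|\xi|\ge1/r$. So for each fixed $\varepsilon>0$, Fourier inversion shows that $p_s$ is continuous and
$$\sup_z p_s(z)\le\int e^{-s\phi(|\xi|^2)/\gamma}\,d\xi\lesssim_\varepsilon r^{-d}\qquad(s\ge\varepsilon t).\tag{4}$$

If the angle between $Z$ and $-z$ is at most $\pi/3$, then $|z+Z|\le|z|\vee|Z|$. Therefore every isotropic random vector $Z$ satisfies
$$\mathbb P\big(|z+Z|\le|z|\vee|Z|\big)\ge c_0(d)>0\qquad(z\in\mathbb R^d).\tag{5}$$

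The next lemma is classical in substance; compare [P] and [BGR3, Section 2].

**Lemma 3.** *For every nonconstant isotropic Lévy process, every bounded stopping time $\eta$, and all $a,s>0$,*
$$\mathbb P_x(|X_\eta-x|\ge a)\le C\,H(a)\,\mathbb E_x\eta,\tag{6}$$
$$\mathbb P_0(\tau_{B_a}>s)\ge c\,e^{-C'sH(a)}.\tag{7}$$
*The constants depend only on $d$.*

*Proof.* Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$, and put $f=\chi((\cdot-x)/a)$. By symmetry and Taylor's formula, the generator satisfies $\|\mathcal Lf\|_\infty\le CH(a)$. The left side of (6) is at most $f(x)-\mathbb E_xf(X_\eta)$, so (6) follows from Dynkin's formula.

Let $u=1/(2CH(a/2))$. Applying (6) to $\tau_{B_{a/2}}\wedge u$ gives $\mathbb P_0(\tau_{B_{a/2}}>u)\ge1/2$. Conditioned on this event, $X_u$ is still isotropic. Now start from any point of $B_{a/2}$. By (5), with probability at least $c_0/2$ the process stays in $B_a$ during $[0,u]$ and lies in $B_{a/2}$ at time $u$. Iterating $\lceil s/u\rceil$ times gives (7). ∎

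## 3. The lower bound: two marked jumps

Put $K=q_t/(\gamma t)$. Then $K\le J$, and $\lambda:=\int K\lesssim1/t$ by (3). As in Meyer's construction [M], write $X=X'+X''$ with independent summands. Here $X'$ has Lévy density $J-K$, and $X''$ is compound Poisson with Lévy density $K$. Call the jumps of $X''$ *marked*, and let $\sigma$ be the time of the first one. Define
$$\eta=\tau_{D\cap B(X_0,r)}\wedge\sigma\wedge\frac t2,\qquad m(x)=\frac{\mathbb E_x\eta}{t}.$$

If $\eta<\tau_D$, then $\eta=t/2$, or $\eta=\sigma$, or $|X_\eta-X_0|\ge r$. Each of these events has probability $\lesssim m(x)$. For the first, use Markov's inequality. For the second, use $\mathbb P_x(\sigma\le\eta)\le\lambda\mathbb E_x\eta$. For the third, use (6). Thus
$$S_t(x)\le S_{t/2}(x)\le\mathbb P_x(\eta<\tau_D)\lesssim m(x).\tag{8}$$

**Proposition 4.** *For $x\in D$ and almost every $y\in D$,*
$$p_D(t,x,y)\gtrsim m(x)m(y)\,q_t(x-y).$$
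*Moreover, $S_t(x)\gtrsim m(x)$.*

*Proof.* Let $Q_sf(y)=\mathbb E_y[f(X_s);\,s<\tau_D\wedge\sigma]$. This is $e^{-\lambda s}$ times the killed semigroup of $X'$, so $Q_s$ is symmetric. Let $K$ act by convolution. Keep only the paths with exactly two marked jumps in $[0,t]$, at times $s_1<t/2$ and $t-s_2>t/2$. For $f\ge0$ this gives
$$\int_Dp_D(t,x,y)f(y)\,dy\ge\int_0^{t/2}\!\!\int_0^{t/2}Q_{s_1}KQ_{t-s_1-s_2}KQ_{s_2}f(x)\,ds_1\,ds_2.\tag{9}$$

*The middle factor.* Let $\rho=\kappa(r\wedge R_1)/2\asymp r$. Choose a ball $B^*=B(A,2\rho)\subset D\cap B(x,r)$. By (7) applied to $X'$, and since $\lambda t\lesssim1$, we have $\mathbb P_0(\tau_{B_\rho}\wedge\sigma>t)\gtrsim1$. Consequently
$$m\gtrsim1\ \text{ on }B(A,\rho),\qquad\int_{B^*}Q_s\mathbf 1_{B^*}\gtrsim r^d\quad(s\le t).\tag{10}$$

*The outer factors.* Let $y\in D$, $v\in B^*$ and $s<t/2$. Under $\mathbb P_y$, on $\{s<\eta\}$, the vector $X_s-v$ is within $2r$ of $y-x$. By (3),
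$$Q_s[K(\cdot-v)](y)\gtrsim\mathbb P_y(\eta>s)\,K(x-y).$$
Taking $y=x$ gives, for every $F\ge0$,
$$Q_{s_1}KF(x)\gtrsim\frac{\mathbb P_x(\eta>s_1)}{t\,r^d}\int_{B^*}F.$$
Using instead the symmetry of $Q_{s_2}$ gives, for $v\in B^*$,
$$KQ_{s_2}f(v)\gtrsim\int_Df(y)\,\frac{\mathbb P_y(\eta>s_2)}{t}\,q_t(x-y)\,dy.$$

Insert these two bounds and (10) into (9). Since $\int_0^{t/2}\mathbb P_y(\eta>s)\,ds=t\,m(y)$, we obtain
$$\int_Dp_D(t,x,y)f(y)\,dy\gtrsim m(x)\int_Df(y)\,m(y)\,q_t(x-y)\,dy.$$
This is the first claim. For the second, take $f=\mathbf 1_{B(A,\rho)}$ and use (3) and (10). ∎

Together with (8), the proposition gives
$$m(x)\asymp\mathbb P_x(\eta<\tau_D)\asymp S_{t/2}(x)\asymp S_t(x).\tag{11}$$
So **Theorem 1(a)** holds for almost every $y$. It then holds for every $y$, because $p_D$ and $q_t$ are continuous and $S_t$ is lower semicontinuous by Fatou's lemma. The case $D=\mathbb R^d$ reads
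$$p_t\gtrsim q_t.\tag{12}$$

We record one more consequence. Let $\zeta$ be an independent exponential time with mean $t$. Then
$$e^{-1}S_t(x)\le\mathbb P_x(\tau_D>\zeta)\le\mathbb P_x(\eta<\tau_D)+\mathbb P_x(\zeta<\eta).$$
The last term is at most $m(x)$. Hence
$$S_t(x)\asymp\mathbb P_x(\tau_D>\zeta).\tag{13}$$

## 4. The upper bound

### Proof of Theorem 1(b)

We use the usual split according to the position at a stopping time, as in [BGR1, Lemma 2]. We first show that
$$p_D(t,x,y)\lesssim S_t(x)\,p_t(\theta(x-y))\qquad(t\le1\wedge T).\tag{14}$$
The strong Markov property at $\eta\le t/2$ gives
$$p_D(t,x,y)\le\mathbb E_x\big[p_{t-\eta}(X_\eta-y);\ \eta<\tau_D\big].\tag{15}$$
This holds for every $y\in D$, since both sides are continuous in $y$. Put $\ell=|x-y|$.

Suppose $\ell\le4r/C_2$. By (4) and (11), the right side of (15) is $\lesssim S_t(x)r^{-d}$. Since $\theta\ell\le r$, (3) and (12) give $r^{-d}\lesssim p_t(\theta(x-y))$. So (14) holds in this case.

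Now suppose $\ell>4r/C_2$, and split the expectation in (15) into two parts.

*The part where $|X_\eta-y|\ge\ell/2$.* Let $s\le t$, $|z|\ge\ell/2$ and $|v|<r$. Then $|\theta(x-y)-v|\le C_2\ell/2$, so (B) gives
$$p_s(z)\le C_1\,p_s(\theta(x-y)-v).$$
Integrate over $v\in B_r$ against the law of $X_{t-s}-X_0$, which gives $B_r$ mass $\gtrsim1$ by (7). We get $p_s(z)\lesssim p_t(\theta(x-y))$. By (11), this part is $\lesssim S_t(x)\,p_t(\theta(x-y))$.

*The part where $|X_\eta-y|<\ell/2$.* Here $X$ jumps at time $\eta$ from $\overline{B(x,r)}$ into $B(y,\ell/2)$, a distance of at least $\ell/4>r$. By the Lévy system formula, this part is at most
$$\mathbb E_x\int_0^\eta\!\int_{B(y,\ell/2)}J(z-X_s)\,p_{t-s}(z-y)\,dz\,ds\le\gamma\,m(x)\,t\,j(\ell/4).$$
Since $\ell/4\ge\theta\ell\vee r$, we have $t\,j(\ell/4)\lesssim q_t(\theta(x-y))$. Now (11) and (12) complete the proof of (14).

For general $t\le T$, put $N=\lceil T\rceil+1$. Write $p_D(t,x,y)$ by Chapman–Kolmogorov as an integral of $N$ factors at time $t/N$. Apply (14) to each factor. Keep $S_{t/N}(x)$ in the first and, by symmetry, $S_{t/N}(y)$ in the last. The $N$-fold convolution of $p_{t/N}(\theta\,\cdot)$ is $\theta^{-d(N-1)}p_t(\theta\,\cdot)$. Finally, $S_{t/N}\lesssim S_t$ by iterating (11). ∎

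### Proof of Theorem 1(e)

Put $n=\lceil\gamma^2\rceil$ and $g=g_{t/\gamma}$. By (4) and (12) applied to $Y$, we have $g\asymp r^{-d}$ on $\overline{B_r}$. As $g$ is radially decreasing, $g(z')\gtrsim g(z)$ whenever $|z'|\le|z|\vee r$.

Let $\pi$ be the law at time $t$ of any pure-jump isotropic process with Lévy density at most $nj$. By (7), $\pi(B_r)\gtrsim1$. Applying (5) to $\pi$ conditioned on $B_r$, we get $g*\pi\gtrsim g$.

Let $\pi_1$ and $\pi_2$ correspond to the nonnegative Lévy densities $J-j/\gamma$ and $nj/\gamma-J$. Then $p_t=g*\pi_1$ and $g^{*n}=g*\pi_2*\pi_1$. Therefore
$$g\lesssim p_t\lesssim g^{*n}.\tag{16}$$
If $n$ vectors sum to $z$, one of them has length at least $|z|/n$. Hence $g^{*n}(z)\le n\,g(z/n)$. For $|z'|\le|z|/n$ we conclude that $p_t(z)\lesssim g(z')\lesssim p_t(z')$. With $T=1$, this is (e). ∎

## 5. Bounded sets

### Proof of Theorem 1(c)

*Small times.* Let $t\le T$. We use radial monotonicity as in [BGR4]. By (16) and (6),
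$$|z|^dp_t(z)\lesssim|z|^dg_{nt/\gamma}(z)\lesssim\mathbb P_0\big(|Y_{nt/\gamma}|\ge|z|/2\big)\lesssim\frac{t}{\Phi(|z|)}.$$
Together with (2), (4) and (12), this gives $p_t(\theta z)\asymp q_t(\theta z)\asymp q_t(z)$ for $|z|\le\operatorname{diam}D$ and each fixed $\theta\in(0,1]$. The first line of (c) now follows from (a), (b) and (e).

*Large times.* This is the standard ground-state argument; compare [DS]. Let $P_s$ be the killed semigroup and put $S=S_T$. We have just shown that
$$p_D(T,x,y)\asymp S(x)S(y).$$
The operator $P_T$ is symmetric and Hilbert–Schmidt, with a nonnegative kernel. So its norm $e^{-\lambda_1T}$ is an eigenvalue with a continuous eigenfunction $\psi\ge0$, and $P_s\psi=e^{-\lambda_1s}\psi$ for all $s$.

The last display gives $\psi\asymp bS$, where $b=e^{\lambda_1T}\int S\psi>0$. Apply $P_s$ and cancel $b$ to obtain $P_sS\asymp e^{-\lambda_1s}S$, uniformly in $s\ge0$. Thus
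$$p_D(T+s,x,y)=P_s[p_D(T,\cdot,y)](x)\asymp e^{-\lambda_1s}S(x)S(y).$$
By (7), $S\gtrsim1$ on a ball of radius $\kappa R_1/2$. Hence $1\ge e^{-\lambda_1T}=\|P_T\|\gtrsim\|S\|_2^2\gtrsim1$, which gives the second line of (c). Finally, $\lambda_1>0$ because $p_D(t,x,y)\le\sup p_t\to0$ as $t\to\infty$. ∎

## 6. Boundary decay: counting records

Let $t>0$ and let $\zeta$ be an independent exponential time with mean $t$. Put
$$w(a)=\mathbb P_0(\tau_{B_a}>\zeta),\qquad M_s=\sup_{u\le s}|X_u|,\qquad I_s=\inf_{u\le s}|X_u|.$$
For any time $\tau$ independent of $\zeta$ we have $\mathbb E[\tau\wedge\zeta]=t\,\mathbb P(\tau>\zeta)$. Integrating (7) gives
$$w(a)\ge c(d)\Big(1\wedge\frac1{tH(a)}\Big).\tag{17}$$

Recall that $\mathbf P=\int\mathbb P_z\,dz$, and write $\mathbf E$ for the corresponding integral. Reversing a path on $[0,s]$ exchanges its endpoints and preserves $M_s$ and $I_s$. So for $F\ge0$,
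$$\mathbf E\int_0^\zeta F(X_s,M_s,I_s)\,ds=t\int\mathbb E_zF(z,M_\zeta,I_\zeta)\,dz.\tag{18}$$

In the next two propositions, $0<\delta\le R/8$, $x\in D$, and
$$h=\mathbb P_x(\tau_D>\zeta).$$
Both start from the same observation. For any $z$, some isometry of $\mathbb R^d$ sends $z$ to $x$ and the origin to $o_z=x-|z|\,x/|x|$. By isotropy, it sends $\mathbb P_z$ to $\mathbb P_x$.

**Proposition 5 (inner ball).** *Let $X$ be any isotropic Lévy process. If $B_R\subset D$ and $|x|=R-\delta$, then*
$$h^2\ge4^{-d}\,w(R/4)\,w(\delta/2).$$

*Proof.* For $|z|\le R-\delta$ we have $|o_z|=R-\delta-|z|$, so $B(o_z,|z|+\delta)\subset B_R\subset D$. Hence
$$\mathbb P_z(M_\zeta<|z|+\delta)\le h\qquad(|z|\le R-\delta).\tag{19}$$
Define the record times
$$\alpha_0=0,\qquad\alpha_{i+1}=\inf\{s>\alpha_i:\ |X_s|\ge|X_{\alpha_i}|+\delta/2\}.$$
They tend to infinity, and $M_s\le|X_{\alpha_i}|+\delta/2$ for $\alpha_i\le s<\alpha_{i+1}$. Put
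$$A_i=\{\alpha_i<\zeta,\ |X_{\alpha_i}|<R/2\},\qquad\mathcal N=\sum_{i\ge0}\mathbf P(A_i).$$

*Looking forward.* A path that stays in $B_{R/2}$ up to time $\zeta$ has a last record before $\zeta$. So, almost surely, it belongs to $A_i\cap\{\alpha_{i+1}>\zeta\}$ for some $i$. By the strong Markov property at $\alpha_i$, the lack of memory of $\zeta$, and (19), this event has measure at most $h\,\mathbf P(A_i)$. Therefore
$$|B_{R/4}|\,w(R/4)\le\mathbf P(\tau_{B_{R/2}}>\zeta)\le h\,\mathcal N.\tag{20}$$

*Looking backward.* Let $\alpha_i'=\inf\{s>\alpha_i:|X_s-X_{\alpha_i}|\ge\delta/2\}$. Then $\alpha_i'\le\alpha_{i+1}$, so the intervals $[\alpha_i,\alpha_i'\wedge\zeta)$ are disjoint. Given $A_i$, the $i$-th interval has mean length $t\,w(\delta/2)$. On $A_i$, every $s$ in that interval satisfies
$$|X_s|<R-\delta,\qquad M_s\le|X_{\alpha_i}|+\delta/2<|X_s|+\delta.$$
By (18) and (19),
$$t\,w(\delta/2)\,\mathcal N\le\mathbf E\int_0^\zeta\mathbf 1\{|X_s|<R-\delta,\ M_s<|X_s|+\delta\}\,ds\le t\,h\,|B_R|.\tag{21}$$
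Eliminating $\mathcal N$ between (20) and (21) proves the claim. ∎

**Proposition 6 (outer ball).** *Let $X$ be as in Section 1.1. If $B_R\cap D=\emptyset$ and $|x|=R+\delta$, then*
$$h^2\le\frac{2^{d+1}\gamma}{t\,j(4\delta)\,|B_\delta|\,w(R)}.$$

*Proof.* For $|z|\le R$ we have $|o_z|=R+\delta-|z|$. So the possibly empty ball $B(o_z,|z|-\delta)$ lies in $B_R\subset D^c$. Hence
$$\mathbb P_z(I_\zeta\ge|z|-\delta)\ge h\qquad(|z|\le R).\tag{22}$$
Call a jump from $u=X_{s-}$ to $v=X_s$, at a time $s<\zeta$, *final* if:

1. $R/2<|u|<R$ and $I_{s-}\ge|u|-\delta$;
2. $|v|<|u|-2\delta$;
3. $|X_{s'}|\ge|v|-\delta$ for all $s'\in[s,\zeta]$.

A path has at most one final jump. Indeed, if one from $u$ to $v$ were followed by another from $u'$ to $v'$, then
$$|v|\ge|u'|-\delta>|v'|+\delta\ge|v|,$$
which is impossible.

A path with a final jump enters $B_R$ before $\zeta$. The strong Markov property at the entrance time and the invariance of Lebesgue measure give
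$$w(R)\,\mathbf E[\#\text{final jumps}]\le\mathbf P(|X_\zeta|<2R)=2^d|B_R|.\tag{23}$$

We now bound the same expectation from below. Given a jump satisfying 1 and 2, condition 3 has probability at least $h$, by the strong Markov property and (22).

For $|u|>R/2$, the ball of radius $\delta$ centred at $u-3\delta u/|u|$ lies in $B_{|u|-2\delta}\cap B(u,4\delta)$. So jumps from $u$ satisfying 2 occur at rate at least $\gamma^{-1}j(4\delta)|B_\delta|$.

By (18) and (22), the expected time during which 1 holds is
$$\mathbf E\int_0^\zeta\mathbf 1\{R/2<|X_s|<R,\ I_s\ge|X_s|-\delta\}\,ds\ge\tfrac12\,t\,h\,|B_R|.$$
The Lévy system formula therefore gives
$$\mathbf E[\#\text{final jumps}]\ge h\cdot\gamma^{-1}j(4\delta)|B_\delta|\cdot\tfrac12\,t\,h\,|B_R|.$$
Comparing with (23) proves the claim. ∎

Splitting a path at an extremum and reversing time is the idea behind Sparre Andersen's theorem and the Wiener–Hopf factorization [Be, Chapter VI]. Reversibility has also been used for other persistence problems, for example in [AG]. Here the idea is applied to $|X|$, which does not have independent increments. The inclusions of balls behind (19) and (22) take the place of spatial homogeneity, so curvature produces no error term.

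### Proof of Theorem 1(d)

Let $t\le T$, let $R$ be the radius in the two-ball condition, and put $\delta=\delta_D(x)$. By (13), $S_t(x)\asymp h$. By (1) and (17), $w(a)\gtrsim1\wedge(\Phi(a)/t)$. In particular $w(R)\ge w(R/4)\ge w(R/8)\gtrsim1$.

If $\delta>R/8$, then $h\ge w(R/8)\gtrsim1$ and $\Phi(\delta)/t\gtrsim1$, so (d) holds.

If $\delta\le R/8$, take the two tangent balls at a boundary point nearest to $x$. Their centres are at distances $R-\delta$ and $R+\delta$ from $x$. Place the origin at each centre in turn. Proposition 5 gives $h^2\gtrsim1\wedge(\Phi(\delta)/t)$. By (2), $j(4\delta)|B_\delta|\gtrsim1/\Phi(\delta)$, so Proposition 6 gives $h^2\lesssim\Phi(\delta)/t$. Since $h\le1$, (d) follows. This completes the proof of Theorem 1. ∎

### Proof of Theorem 2

Take $D=B_R$, $\delta=R-|x|$ and $t=1/H(R)$. All constants here depend only on $d$.

By (17), $w(R/8)\ge c$ and $w(\delta/2)\ge cH(R)/H(\delta)$. If $\delta\le R/8$, Proposition 5 gives $h^2\ge c'H(R)/H(\delta)$. If $\delta>R/8$, the same bound follows from $h\ge w(R/8)$ and $H(R)\le H(\delta)$. Hence
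$$\mathbb E_x\tau_{B_R}\ge\mathbb E_x[\tau_{B_R}\wedge\zeta]=t\,h\ge\frac{c_d}{\sqrt{H(R)H(\delta)}}.\qquad∎$$

## Appendix. Standard facts

**The first estimate in (2).** Since $j$ decreases, (1) gives $j(a)\lesssim a^{-d}/\Phi(a)$ for all $a$. For the converse, the Lévy–Khintchine formula at $|\xi|=1/b$ gives
$$\frac1{\Phi(b)}\le2\int\Big(1\wedge\frac{|z|^2}{b^2}\Big)j(|z|)\,dz.$$
Let $0<\varepsilon<1$ and $b\le\varepsilon R_0^{-1/2}$. By the upper bound on $j$ and (A), the region $|z|<\varepsilon b$ contributes $\lesssim\varepsilon^{2-2\delta_2}/\Phi(b)$. By (1) and (A), the region $|z|>b/\varepsilon$ contributes $\lesssim\varepsilon^{2\delta_1}/\Phi(b)$.

Fix $\varepsilon$ so small that these two contributions total at most $1/(2\Phi(b))$. The remaining region then gives $j(\varepsilon b)\,|B_{b/\varepsilon}|\ge1/(4\Phi(b))$. This is the lower bound for small $a=\varepsilon b$. Positivity and monotonicity extend it to $a\le L$.

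**The second estimate in (2).** Split the integral defining $j(a)$ at $s=1$, as $j=j_0+j_1$, with $j_0$ the part over $(0,1)$. The function $e^{a^2/4}j_0(a)$ decreases and $e^{a^2/4}j_1(a)$ increases. So $j(a)\lesssim j_1(a)$ for $a\ge1$.

A completely monotone function is log-convex, so $\mu(s+1)\ge\mu(s)\mu(2)/\mu(1)$ for $s\ge1$. Also $(a+1)^2/(s+1)\le a^2/s+1$. Substituting $s+1$ for $s$ in the integral for $j(a+1)$ now gives $j(a+1)\gtrsim j_1(a)$.

**The continuous version of $p_D$.** Let $u^s_x\le\sup p_s$ be the density at time $s$ of the killed process started at $x$. For $|f|\le1$ and $\varepsilon<s$,
$$|P_sf(x)-p_\varepsilon*P_{s-\varepsilon}f(x)|\le\mathbb P_x(\tau_D\le\varepsilon).$$
By (6), the right side tends to $0$ locally uniformly in $D$ as $\varepsilon\to0$. Thus $x\mapsto u_x^s$ is continuous in $L^1$, and by boundedness in $L^2$. By the symmetry of $P_s$, the formula $p_D(2s,x,y)=\langle u_x^s,u_y^s\rangle$ defines a continuous symmetric transition density. By continuity, it satisfies Chapman–Kolmogorov everywhere.
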